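\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.} }
\newcommand{\pclaim}[1]{\smallskip\noindent\textit{Proof of Claim #1.} }

\title{Strategy-Proof Multi-Dimensional Exchange\\ and the Cost of Simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents share a set of heterogeneous tasks (or objects), over which they have private linear preferences. I characterize all strategy-proof mechanisms for reassigning the tasks, for any number of tasks, with or without a status quo, and with or without balanced transfers. I also characterize the individually rational mechanisms that are obviously strategy-proof (OSP) in some extensive game. With two kinds of task, mixtures of posted offers exhaust the strategy-proof and individually rational mechanisms. With three or more they do not. Restricting attention to OSP mechanisms, or to mechanisms with finitely many outcomes, can reduce the value of choice by a factor proportional to the number of tasks. With transfers, the characterization identifies a mechanism whose worst-case regret is exactly minimal.
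\end{abstract}

Two colleagues share a caseload. Their manager knows which of them is better at each kind of case, and would like to reassign the work accordingly. But each colleague may insist on the cases she has now, and only she knows how burdensome she finds each kind. A reassignment must therefore be an exchange that both accept, on terms computed from what they say about themselves. Which rules for computing the terms make it a dominant strategy to tell the truth?

If there are only two kinds of case, or one good and money, the answer is classical. The manager can do nothing but draw terms at random and give each party a veto \citep{HR,CP}. For more kinds, \citet{VS} shows that letting agents influence the allocation is valuable under mild conditions. That paper also shows that, within a class of simultaneous-move trading mechanisms, the obviously strategy-proof (OSP) ones offer menus of ``polarized rays''. The restrictions to OSP and to trading mechanisms are adopted in part because multi-dimensional incentive constraints are hard to describe. This raises two questions. What can be done when the restrictions are lifted? And how much do they cost? I answer both for dominant strategies, two agents, and any number of tasks.

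The first main result, Theorem~\ref{thm:sp}, characterizes strategy-proofness. A familiar way to make truth-telling dominant is to let each agent pick a bundle from a menu and hand it to the other. It turns out that the menu may depend on the reports, through the \emph{direction} in which they differ, provided that one linear equation holds. I call the result a \emph{directional swap}. Every smooth strategy-proof mechanism is a directional swap, and every strategy-proof mechanism is a limit of them. The equation can also be solved. Up to limits, a mechanism is specified by a finite list of homogeneous functions and one polynomial, and the only remaining incentive constraint is that two explicit matrices be positive semidefinite.

The second main result, Theorem~\ref{thm:osp}, characterizes obvious strategy-proofness with no restriction on the game. When agents can keep the status quo, every OSP mechanism takes two steps. One agent proposes a trade from a list, no two entries of which could both appeal to her. The other agent accepts or vetoes.

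The gap between these two classes is wide. Consider the following rule. Find the task on which agent 1's cost exceeds agent 2's by the most. Move it to agent 2 with probability proportional to the difference, and compensate her at the average of the two costs. This rule is strategy-proof and individually rational. Yet with three or more tasks it cannot be approximated by lotteries over individually rational OSP mechanisms, or over strategy-proof mechanisms with finitely many outcomes. Theorem~\ref{thm:gap} gives independent priors under which it beats all such lotteries by a factor proportional to the number of tasks. Theorem~\ref{thm:regret} shows that, with transfers, rules of this kind minimize worst-case regret among all strategy-proof and individually rational mechanisms.

\vspace{3mm}
\noindent\textit{Related literature}
\vspace{3mm}

Theorem~\ref{thm:sp} is the multi-dimensional counterpart of the posted-price theorem of \citet{HR}, which \citet{CP} prove without regularity assumptions. The earlier extensions that I know of restrict the mechanism or enlarge the preference domain. \citet{BJ} allow a rich class of nonlinear preferences and obtain trade in fixed proportions, a close relative of polarized rays. \citet{ABCM} characterize deterministic two-agent mechanisms for indivisible goods, and \citet{GGKLS} characterize deterministic multi-unit bilateral trade. For two agents with linear preferences, \citet{GC} introduce swap-dictatorial mechanisms. \citet{HSTZ} show that with two goods every symmetric, twice continuously differentiable, strategy-proof mechanism is swap-dictatorial; see also \citet{Cheung}. The decomposition of finite mechanisms in Proposition~\ref{prop:finite} is an analogue of those that \citet{Gibbard77,Gibbard78} obtains for voting, whose cardinal version is studied by \citet{BBS}. Under Bayesian incentive compatibility, \citet{BCWWX} show that half of the first-best gains from trade is attainable in multi-dimensional markets, without describing the mechanisms that attain it.

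Obvious strategy-proofness is due to \citet{Li}. \citet{PT} characterize it on rich preference domains, which do not include the linear domain studied here. Theorem~\ref{thm:osp} removes the restriction to trading mechanisms from the characterization of \citet{VS}, but only for two agents.

The equation that defines a directional swap is the ultrahyperbolic equation of \citet{John}. It is also the equation of \citet{Hamel} for metrics whose geodesics are straight lines, the subject of Hilbert's fourth problem. The plan of smoothing over a group of transformations, solving the smooth case, and passing to limits is borrowed from the treatment of that problem by \citet{Pog}. \citet{Shen} expands real-analytic solutions of Hamel's equation in terms of the kind that I call Taylor potentials.

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:sp} and~\ref{sec:osp} contain the two characterizations, and Section~\ref{sec:cost} compares them. Section~\ref{sec:opt} turns to optimal design, and Section~\ref{sec:end} concludes. Two proofs are deferred to the appendix.

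\section{Model}\label{sec:model}

There are two agents and $I\ge2$ kinds of task. Put $d=I-1$. Agent $j$ has a status-quo assignment $\sigma_j\in\R^I_+$ and a private vector $c_j$ of positive costs, and wants a low expected workload. Rescaling costs does not change preferences, so I write $c_1=(a,1)$ and $c_2=(b,1)$. The \emph{types} $a$ and $b$ range over the same bounded, open, convex set $\Omega\subset\R^d$.\footnote{This also covers the domain of all positive cost vectors. Normalize costs to $(x,1-\sum_ix_i)$. If $t\in\R^I$ is the vector of tasks passed to agent 2, use the coordinates $q_i=t_i-t_I$ and $p=-t_I$ below.}

A \emph{trade} is a pair $y=(q,p)\in\R^d\times\R$. Agent 1 passes $q_i$ units of each task $i\le d$ to agent 2, and takes over $p$ units of task $I$. Fractional amounts are expectations of lotteries. The feasible trades form the box
\[
Y=\{(q,p):-\sigma_2(i)\le q_i\le\sigma_1(i)\text{ for }i\le d,\ \ -\sigma_1(I)\le p\le\sigma_2(I)\}.
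\]
Let $g_x(y)=x\cdot q-p$. Then agent 1 gains $g_a(y)$ from the trade and agent 2 gains $-g_b(y)$. The principal's saving in social cost is a known linear function of $y$.

A \emph{mechanism} is a bounded, Lebesgue measurable map $f=(q,p):\Omega^2\to\R^{d+1}$. It is \emph{feasible} if its values lie in $Y$. Write
\[
U(a,b)=g_a(f(a,b)),\qquad V(a,b)=-g_b(f(a,b)),\qquad G=U+V=(a-b)\cdot q .
\]
The mechanism is \emph{strategy-proof} if $U(a,b)\ge g_a(f(a',b))$ and $V(a,b)\ge-g_b(f(a,b'))$ for all $a,a',b,b'$. Equivalently, $U(\cdot,b)$ is convex with subgradient $q$, and $V(a,\cdot)$ is convex with subgradient $-q$ \citep{Rochet}. It is \emph{individually rational} (IR) if $U,V\ge0$. In that case $U(x,x)=V(x,x)=0$ for all $x$.

\subsection{Directional swaps}

For a smooth function $h$ on $\Omega$, let
\[
y_h(x)=\big(\nabla h(x),\ x\cdot\nabla h(x)-h(x)\big).
\]
When $h$ is convex, $y_h(x)$ maximizes $g_x$ over the menu $y_h(\Omega)$, and $h(x)$ is the maximum.

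\begin{definition}
A \emph{potential} is a smooth function $Z$ on $\Omega\times(\R^d\setminus\{0\})$ such that $Z(x,tv)=Z(x,v)$ for all $t>0$, and
\begin{equation}\label{eq:john}
\partial_{x_i}\partial_{v_k}Z=\partial_{x_k}\partial_{v_i}Z\qquad\text{for all }i,k.
\end{equation}
Write $H(x,v)=D^2_xZ(x,v)$. Given a potential $Z$ and a smooth $h$, the \emph{directional swap} $(Z,h)$ is
\[
f(a,b)=y_h(a)+y_{Z(\cdot,v)}(a)-y_{Z(\cdot,v)}(b),\qquad v=a-b,
\]
with $f(a,a)=y_h(a)$. It is \emph{convex} if $H(x,v)$ and $H(x,v)+D^2h(x)$ are positive semidefinite for all $x$ and $v$.
\end{definition}

When $h=0$, the direction of $a-b$ selects a menu, and each agent hands her favorite element of that menu to the other. Integrating along the segment $x_t=b+tv$ gives a second description:
\begin{equation}\label{eq:line}
f(a,b)=y_h(a)+\int_0^1\big(H(x_t,v)v,\ \ x_t\cdot H(x_t,v)v\big)\,dt .
\end{equation}
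Each point $x_t$ between the reports contributes a small trade, priced at $x_t$.

Potentials are easy to write down. Take any smooth functions $\Psi_2,\dots,\Psi_n$ on $\R^d\setminus\{0\}$, with $\Psi_k$ positively homogeneous of degree $k$, and let
\begin{equation}\label{eq:taylor}
Z(x,v)=\sum_{k=2}^n\frac1{k!}\,(x\cdot\nabla_v)^k\Psi_k(v).
\end{equation}
This satisfies \eqref{eq:john}, because $\partial_{x_i}\partial_{v_l}(x\cdot\nabla_v)^k\Psi_k=k(x\cdot\nabla_v)^{k-1}\partial_i\partial_l\Psi_k$. I call \eqref{eq:taylor} a \emph{Taylor potential}. A \emph{Taylor swap} is a directional swap with a Taylor potential and a polynomial $h$.

\vspace{3mm}
\noindent\textbf{Examples.}
\begin{itemize}
\item \textit{Fixed menus.} If $Z$ does not depend on $v$, each agent controls a separate part of the trade. The swap-dictatorial mechanisms of \citet{GC} have this form.
\item \textit{Posted offers.} For a trade $y$ let $A(y)=\{x\in\Omega:g_x(y)>0\}$ and $B(y)=\{x\in\Omega:g_x(y)<0\}$. The posted offer $y$ carries out $y$ on $A(y)\times B(y)$, and does nothing elsewhere. These are the bilateral trading mechanisms of \citet{VS}.
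\item \textit{Splitting the difference.} Let $\Phi\ge0$ be convex and positively homogeneous of degree two, and set
\begin{equation}\label{eq:split}
q\in\partial\Phi(a-b),\qquad p=q\cdot(a+b)/2 .
\end{equation}
Euler's identity gives $U=V=\Phi(a-b)$, so the mechanism is strategy-proof and IR. For smooth $\Phi$ it is the Taylor swap with $\Psi_2=\Phi$ and no other terms. The choice $\Phi(v)=\frac\kappa2\max_i(v_i^+)^2$ gives the \emph{largest-difference mechanism} described in the introduction, with scale $\kappa>0$.
\end{itemize}

\subsection{Discussion of modeling assumptions}

\subsubsection*{Why two agents?}
With two agents there is no third party to absorb an imbalance, so the same trade must satisfy both agents' incentive constraints. This is what makes an explicit description possible. The common type set matters too, since the arguments use profiles at which the agents nearly agree. Common support is also assumed in the main results of \citet{VS}.

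\subsubsection*{Participation}
IR is imposed profile by profile, before any lottery over assignments is resolved. It is the constraint needed for participation to be a dominant strategy. Theorem~\ref{thm:sp} also covers mechanisms that are not IR, so an interim constraint can be imposed on $(Z,h)$ instead.

\subsubsection*{Transfers}
The characterizations use no property of $Y$. Reading task $I$ as money gives bilateral trade in $d$ goods with exact budget balance. Agent 1 is then a buyer with values $a$, and agent 2 is a seller with costs $b$. Unit demand and other restrictions on quantities only change the feasible set.

\section{Which mechanisms are strategy-proof?}\label{sec:sp}

\begin{theorem}\label{thm:sp}
For a mechanism $f$, the following are equivalent.
\begin{enumerate}[i.]
\item $f$ agrees almost everywhere with a strategy-proof mechanism.
\item $f$ is the almost-everywhere limit of a uniformly bounded sequence of convex directional swaps.
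\item $f$ is the almost-everywhere limit of a uniformly bounded sequence of convex Taylor swaps.
\end{enumerate}
The equivalence also holds if IR is added to \textit{i.} and $h=0$ is added to \textit{ii.} and \textit{iii.} Moreover, a strategy-proof mechanism that is smooth on $\{a\ne b\}$ coincides there with a convex directional swap.
\end{theorem}

For $d=1$ and $h=0$, formula \eqref{eq:line} is a mixture of posted offers. The functions $H(\cdot,1)$ and $H(\cdot,-1)$ are the densities of the price for trade in each direction. This recovers the theorem of Hagerty and Rogerson.

It matters that smoothness is not required where $a=b$. If $f$ is smooth there too, then $H(b,v)=-\nabla_bq(b,b)$ by \eqref{eq:derivs} below, and only fixed menus remain. The additional mechanisms all have a kink where the agents agree.

\subsection{Proof of Theorem \ref{thm:sp}}

The proof has four steps. The first explains why an agent gains nothing from her influence over the menu.

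\begin{lemma}\label{lem:suff}
Off the diagonal $\{a=b\}$, every directional swap satisfies
\begin{equation}\label{eq:derivs}
\nabla_aU=q,\quad \nabla_aq=D^2h(a)+H(a,v),\quad \nabla_bU=-H(b,v)v,\quad \nabla_bq=-H(b,v).
\end{equation}
A convex directional swap is strategy-proof, and it is IR if and only if $h=0$.
\end{lemma}

\begin{proof}
Let $M=\nabla_x\nabla_vZ$, which is a symmetric matrix by \eqref{eq:john}. Homogeneity gives $v\cdot\nabla_vZ=0$, and so $Mv=0$. By symmetry, $(v\cdot\nabla_x)\nabla_vZ=0$. Thus $\nabla_vZ$, and hence $M$, is constant as $x$ moves in direction $v$. For $v=a-b$ we obtain
\[
\nabla_vZ(a,v)=\nabla_vZ(b,v),\qquad M(a,v)=M(b,v),\qquad M(b,v)v=0 .
\]
The swap has
\begin{align*}
q&=\nabla h(a)+\nabla_xZ(a,v)-\nabla_xZ(b,v),\\
U&=h(a)+Z(a,v)-Z(b,v)-(a-b)\cdot\nabla_xZ(b,v).
\end{align*}
By the three identities, the derivatives of these expressions with respect to the second argument of $Z$ vanish. We may therefore differentiate as if that argument were constant, which gives \eqref{eq:derivs}. Since $V=v\cdot q-U$, it follows that $\nabla_bV=-q$ and $D_b^2V=H(b,v)$.

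By \eqref{eq:line}, $f$ is continuous at the diagonal. So $U(\cdot,b)$ and $V(a,\cdot)$ are continuously differentiable on $\Omega$, with gradients $q$ and $-q$. If the swap is convex, each has a positive semidefinite Hessian at all points but one, and is therefore convex. This is strategy-proofness.

If $h=0$, both functions have value and gradient zero at $a=b$, so they are non-negative. Conversely $U(a,a)=h(a)=-V(a,a)$, so IR forces $h=0$.
\end{proof}

The second step is the converse for smooth mechanisms.

\begin{lemma}\label{lem:nec}
Let $f$ be bounded and smooth on $\{(a,b)\in\Omega^2:a\ne b\}$, and satisfy the incentive constraints between any two profiles in this set. Then $f$ coincides there with a convex directional swap. If $U,V\ge0$ there, then $h=0$.
\end{lemma}

\begin{proof}
Incentive compatibility gives $\nabla_aU=q$ and $\nabla_bV=-q$. The matrix
\[
K(a,b):=-\nabla_bq=D^2_bV
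\]
is symmetric and positive semidefinite. The array $\partial_{a_k}K_{ij}=-\partial_{b_j}\partial_{a_k}\partial_{a_i}U$ is symmetric in $(i,k)$ as well as in $(i,j)$, so it is symmetric in all three indices.

Differentiating $U+V=(a-b)\cdot q$ with respect to $b$ gives
\begin{equation}\label{eq:Ub}
\nabla_bU=-K(a,b)(a-b).
\end{equation}
Now differentiate the $i$th component of \eqref{eq:Ub} with respect to $a_k$. The left side becomes $\partial_{b_i}q_k=-K_{ik}$, and the right side becomes $-K_{ik}-\sum_j(a_j-b_j)\partial_{a_k}K_{ij}$. The sum is therefore zero. By symmetry of the array, $((a-b)\cdot\nabla_a)K=0$. That is, $K$ is constant as $a$ moves along a ray from $b$. Hence
\[
K(a,b)=H(b,a-b)
\]
for a smooth $H$ on $\Omega\times(\R^d\setminus\{0\})$ that is homogeneous of degree zero in its second argument.

The array $\partial_{v_k}H_{ij}=\partial_{a_k}K_{ij}$ is fully symmetric. So is $(\partial_{x_k}-\partial_{v_k})H_{ij}=\partial_{b_k}\partial_{b_i}\partial_{b_j}V$. Therefore $\partial_{x_k}H_{ij}$ is fully symmetric, and since $\Omega$ is convex, each $H(\cdot,v)$ is a Hessian. Fix $x_0\in\Omega$. Let $Z(\cdot,v)$ be the function with this Hessian whose value and gradient vanish at $x_0$. It is smooth in $(x,v)$ and homogeneous of degree zero in $v$. The difference between the two sides of \eqref{eq:john} vanishes at $x_0$, and its derivative in $x_j$ is $\partial_{v_k}H_{ij}-\partial_{v_i}H_{kj}=0$. So $Z$ is a potential.

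Let $U_Z$ be agent 1's utility under the swap $(Z,0)$. By \eqref{eq:derivs} and \eqref{eq:Ub}, $U-U_Z$ has zero gradient in $b$. If $d\ge2$, it is therefore a smooth function $h(a)$. If $d=1$, it equals $h_+(a)$ for $a>b$ and $h_-(a)$ for $a<b$. But the incentive constraints make $U(\cdot,b)$ Lipschitz across $a=b$, and $U_Z\to0$ there, so $h_+=h_-$. Since $U$ determines $q=\nabla_aU$ and $p=a\cdot q-U$, the mechanism is the swap $(Z,h)$.

The swap is convex, because $H(b,v)=D_b^2V$ and $D^2h(a)+H(a,v)=D_a^2U$ are positive semidefinite. Finally, $U+V\to0$ and $U\to h(a)$ as $b\to a$. So $U,V\ge0$ implies $h=0$.
\end{proof}

Smoothing each agent's report separately would destroy the incentive constraints. The third step preserves them by applying one random affine map to both reports.

\begin{lemma}\label{lem:smooth}
Let $f$ be strategy-proof. For each small $\varepsilon>0$ there is a convex directional swap $f^\varepsilon$, defined on a convex open set $\Omega'\supset\overline\Omega$, such that the $f^\varepsilon$ are uniformly bounded and converge to $f$ in $L^1(\Omega^2)$ as $\varepsilon\to0$. If $f$ is IR, then $f^\varepsilon$ has $h=0$.
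\end{lemma}

\begin{proof}
Contracting by the factor $1-\varepsilon$ about a point of $\Omega$ maps $\overline\Omega$ into $\Omega$. Perturb this contraction slightly. We obtain a bounded convex open set $\Omega'\supset\overline\Omega$ and a random map $\varphi(x)=Tx+z$ that sends $\Omega'$ into $\Omega$, where $(T,z)$ has a smooth density supported within $O(\varepsilon)$ of the identity. For distinct $a,b\in\Omega'$ put
\[
f^\varepsilon(a,b)=\E\big[(T^\top q,\ p-z\cdot q)(\varphi a,\varphi b)\big].
\]
Then for all $x\in\Omega'$,
\begin{equation}\label{eq:avg}
g_x(f^\varepsilon(a,b))=\E\big[g_{\varphi x}(f(\varphi a,\varphi b))\big].
\end{equation}
So $f^\varepsilon$ inherits the incentive constraints, and IR, off the diagonal.

For $a\ne b$, the linear map $(T,z)\mapsto(\varphi a,\varphi b)$ is onto $\R^{2d}$ and depends smoothly on $(a,b)$. Hence $f^\varepsilon(a,b)$ is the integral of $f$ against a kernel that is smooth in $(a,b)$, and $f^\varepsilon$ is smooth off the diagonal. Lemma~\ref{lem:nec}, applied on $\Omega'$, shows that it is a convex directional swap. Convergence holds because affine changes of variables act continuously on $L^1$.
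\end{proof}

The last step shows that \eqref{eq:taylor} gives, up to approximation, every solution of \eqref{eq:john}.

\begin{lemma}\label{lem:runge}
Let $Z$ be a potential on a convex open set $\Omega'\supset\overline\Omega$. There are Taylor potentials whose Hessians in $x$ converge to $H$, uniformly on $\overline\Omega\times(\R^d\setminus\{0\})$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:runge}.
\end{proof}

We can now prove the theorem. Assume \textit{i.}, and write $f^\varepsilon=(Z,h)$ for the swap in Lemma~\ref{lem:smooth}. Approximate $Z$ as in Lemma~\ref{lem:runge}, and approximate $h$ in $C^2(\overline\Omega)$ by polynomials. Adding a vanishing multiple of $|v|^2$ to $\Psi_2$ makes the approximations convex on $\Omega$. By \eqref{eq:line}, the resulting Taylor swaps converge uniformly to $f^\varepsilon$. Letting $\varepsilon\to0$ and passing to a subsequence gives \textit{iii.}, which implies \textit{ii.}

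Assume \textit{ii.} The swaps are strategy-proof by Lemma~\ref{lem:suff}. Their pointwise limit along a fixed free ultrafilter satisfies the incentive constraints at every profile, and equals $f$ almost everywhere. This gives \textit{i.} Each step respects IR and the condition $h=0$. The last sentence of the theorem is Lemma~\ref{lem:nec}. \hfill\qedsymbol

\section{Obviously strategy-proof exchange}\label{sec:osp}

Consider a game of perfect information in which every play is finite, together with a strategy for each type.\footnote{Perfect information is without loss for OSP \citep{AG,Mackenzie}.} There is no bound on the number of actions. For a node $\nu$, let $A^\nu$ and $B^\nu$ be the sets of types of agents 1 and 2 whose strategies are consistent with reaching $\nu$.

\begin{definition}
A mechanism $f$ is \emph{OSP} if it is the outcome of such a game, and the following holds. Whenever $a,a'\in A^\nu$ take different actions at $\nu$,
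\[
U(a,b)\ge g_a(f(a',b'))\qquad\text{for all }b,b'\in B^\nu,
\]
and symmetrically for agent 2.
\end{definition}

An OSP mechanism is strategy-proof. The definition includes the OSP trading mechanisms of \citet{VS}.

\begin{definition}
A \emph{propose-and-veto mechanism} is given by a bounded, countable set of trades $\{y^k\}$ such that either the sets $A(y^k)$ are pairwise disjoint, or the sets $B(y^k)$ are. It carries out $y^k$ on $A(y^k)\times B(y^k)$, and does nothing elsewhere.
\end{definition}

Disjointness is the analogue of polarization. Here it is required of only one agent, because the other can wait to see which trade is proposed.

\begin{theorem}\label{thm:osp}
Every propose-and-veto mechanism is OSP and IR. Every OSP and IR mechanism agrees almost everywhere with a propose-and-veto mechanism.
\end{theorem}

\begin{proof}
Suppose the sets $A(y^k)$ are disjoint; the other case is symmetric. Agent 1 names the trade that she strictly likes, if there is one, and agent 2 then accepts or vetoes. Honesty guarantees agent 1 at least zero, and any deviation gives her at most zero. Agent 2's choice is final. So the mechanism is OSP and IR.

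Conversely, let $f$ be OSP and IR. Fix a profile $(a,b)$ at which both agents gain strictly, and put $y=f(a,b)$, $A=A(y)$ and $B=B(y)$. The main task is to show that $f=y$ on $A\times B$. This is clear if all profiles in $A\times B$ follow the same play. Otherwise let $\nu$ be the first node on the play of $(a,b)$ at which one of them departs from it. By symmetry, assume agent 1 moves there. Then $A\subset A^\nu$ and $B\subset B^\nu$.

Let $A_1$ be the types in $A$ that take the same action as $a$ at $\nu$, and let $A_2=A\setminus A_1$. Both are non-empty. Call the elements of $f(A_i\times B^\nu)$ the \emph{outcomes of $A_i$}, and the elements of $f(A\times B^\nu)$ simply \emph{outcomes}. Put
\[
N=A\setminus B^\nu,\qquad m(x)=\inf_{b'\in B^\nu}U(x,b').
\]
The function $m$ is Lipschitz. Closures below are taken in $\Omega$. Since $A\cup B$ is dense, $\Omega=\cl N\cup\cl B^\nu$.

\claim1 (a) $m=0$ on $\cl B^\nu$. (b) If $x\in\cl N$, then $g_x(y')\ge0$ for every outcome $y'$. (c) If $x\in\cl A_i$ and $y'$ is an outcome of $A_{3-i}$, then $g_x(y')\le m(x)$.

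\pclaim1 By continuity we may ignore the closures. Part (a) holds because $U\ge0$ and $U(x,x)=0$. Part (c) is the OSP condition at $\nu$. For (b), agent 2's type $x\in N$ left the play at an earlier node, at which $x$ was still a possible type of agent 1. The OSP condition at that node gives $0=V(x,x)\ge-g_x(y')$. \hfill\qedsymbol

\claim2 There are a type $z\in A$ and a trade $y_0=(q_0,p_0)$, with $g_z(y_0)>0$, that have the following property. For every $b'\in B^\nu$ there are types $x_n\to z$ in $A$ with $f(x_n,b')\to y_0$.

\pclaim2 Since $A$ is connected, it contains a point $z\in\cl A_1\cap\cl A_2$. By (c), $m(z)\ge g_z(y)>0$. Take $b'\in B^\nu$ and a sequence $x_n\to z$ within either $A_1$ or $A_2$. Any limit point $y'$ of $f(x_n,b')$ has $g_z(y')=U(z,b')\ge m(z)$. By (c), it follows that $g_z(y')=m(z)$.

Let $\Sigma=\cl N\cap\cl B^\nu$. This set contains neither $z$, by (a), nor $b$. It meets every path in $\Omega$ from $z$ to $b$. So it cannot be covered by two affine subspaces of dimension at most $d-2$. As $\Sigma\subset\cl A_1\cup\cl A_2$, some $\Sigma\cap\cl A_i$ contains $d$ affinely independent points. By Claim 1, every outcome $y'$ of $A_{3-i}$ has $g_x(y')=0$ at these points. These outcomes therefore lie on one line through the origin of $\R^{d+1}$. At most one point of that line satisfies $g_z=m(z)$. Taking $x_n$ in $A_{3-i}$, the limit point $y'$ is thus the same for every $b'$. Call it $y_0$. \hfill\qedsymbol

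\medskip
Strategy-proofness and Claim 2 give
\begin{equation}\label{eq:guar}
U(x,b')\ge g_x(y_0)\qquad\text{for all }x\in\Omega,\ b'\in B^\nu .
\end{equation}
Taking $x=b'$ shows that $g_x(y_0)\le0$ on $B^\nu$, while (b) shows that $g_x(y_0)\ge0$ on $N$. Hence $A(y_0)\subset\cl N$ and $B(y_0)\subset\cl B^\nu$. In particular, $A(y_0)\subset A$ and $B\subset B(y_0)$.

Let $P=\{w\in\Omega:g_w(y_0)=0\}$. If $y'$ is a limit of outcomes, then $x\mapsto g_x(y')$ is affine and, by (b), non-negative on $A(y_0)$. Therefore
\begin{equation}\label{eq:mult}
g_w(y')\le0\text{ for some }w\in P\quad\Longrightarrow\quad y'\text{ is a non-negative multiple of }y_0 .
\end{equation}

\claim3 $V(x,b')\ge-g_{b'}(y_0)$ for all $x\in A(y_0)$ and $b'\in B(y_0)$.

\pclaim3 Take $w\in P$ and $b_n\to w$ in $B^\nu$, and let $y'$ be a limit point of $f(x,b_n)$. Agent 2's IR constraint gives $g_w(y')\le0$, so $y'=\lambda y_0$ by \eqref{eq:mult}. By \eqref{eq:guar}, $\lambda\ge1$. Type $b'$ could report $b_n$, so $V(x,b')\ge-\lambda g_{b'}(y_0)\ge-g_{b'}(y_0)$. \hfill\qedsymbol

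\claim4 $f=y$ on $A\times B$.

\pclaim4 Fix $b'\in B$. The segment from $b'$ to $z$ crosses $P$ at a point $w$. Let $x$ lie strictly between $w$ and $z$. Subgradients of $U(\cdot,b')$ are monotone, so Claim 2 gives $(z-x)\cdot(q_0-q(x,b'))\ge0$. As $x-b'$ is a positive multiple of $z-x$,
\[
U(x,b')+V(x,b')=(x-b')\cdot q(x,b')\le(x-b')\cdot q_0=g_x(y_0)-g_{b'}(y_0).
\]
With \eqref{eq:guar} and Claim 3, this forces $U(x,b')=g_x(y_0)$. Letting $x\to w$ gives $U(w,b')=0$. By strategy-proofness, $g_w(f(a',b'))\le0$ for all $a'\in A$.

By \eqref{eq:mult}, every value of $f$ on $A\times B$ is a non-negative multiple of $y_0$, and hence of $y$. On this set both agents strictly prefer larger multiples. Strategy-proofness then makes $f$ constant in each report. \hfill\qedsymbol

\medskip
The function $U(\cdot,b)$ is convex and non-negative. Wherever it is zero and differentiable, $q=0$ and hence $p=0$. The same holds for $V(a,\cdot)$. So at almost every profile, either $f=0$ or both agents gain strictly. By Claim 4, the trades $y^k$ that occur with strict gains have disjoint, non-empty, open rectangles $A(y^k)\times B(y^k)$. There are thus countably many.

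Abbreviate these rectangles to $A^k\times B^k$. Any two have disjoint first factors or disjoint second factors. Suppose that $A^k\cap A^l=\varnothing$ and $B^k\cap B^r=\varnothing$ for distinct $k,l,r$. Then $A^l\subset B^k\subset A^r$, and so $B^r\subset B^l$. Rectangles $l$ and $r$ would intersect, a contradiction. Hence, if $A^k$ is disjoint from one other $A^l$, it is disjoint from all of them. It follows that either all the $A^k$ are pairwise disjoint, or all the $B^k$ are.
\end{proof}

\section{What does simplicity cost?}\label{sec:cost}

A principal who finds OSP too restrictive might randomize over OSP mechanisms. She might also accept any strategy-proof mechanism that uses finitely many messages, which includes every deterministic mechanism for indivisible tasks. The second option adds little to the mechanisms that we have already met.

\begin{proposition}\label{prop:finite}
A strategy-proof mechanism with finite range agrees almost everywhere with $s_1(a)-s_2(b)$ plus a finite sum of posted offers, where $s_j(x)$ maximizes $g_x$ over a finite menu. If the mechanism is IR, then $s_1=s_2$.
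\end{proposition}

\begin{proof}
See Appendix~\ref{app:finite}.
\end{proof}

\begin{definition}
The \emph{simple} mechanisms are the smallest class that contains every OSP and IR mechanism and every strategy-proof mechanism with finite range, and is closed under lotteries and almost-everywhere limits.\footnote{A lottery is the average of a jointly measurable, uniformly bounded family of mechanisms. Its components need not be feasible, and those with finite range need not be IR.}
\end{definition}

With one agent, any menu can be approximated by finite menus. With two agents, simple mechanisms obey a linear restriction that other strategy-proof mechanisms need not obey.

\begin{corollary}\label{cor:cycle}
Every simple mechanism satisfies, for almost all $(a,b,c)\in\Omega^3$,
\begin{equation}\label{eq:cycle}
f(a,b)+f(b,c)+f(c,a)=f(b,a)+f(c,b)+f(a,c).
\end{equation}
If $I=2$, every strategy-proof and IR mechanism is simple. If $I\ge3$, the largest-difference mechanism is not.
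\end{corollary}

\begin{proof}
For a posted offer, $f(a,b)-f(b,a)=y\,(\one_{A(y)}(a)-\one_{A(y)}(b))$ almost everywhere, which implies \eqref{eq:cycle}. The identity is immediate for functions of a single report. It is preserved by sums, lotteries and limits. So the first statement follows from Theorem~\ref{thm:osp} and Proposition~\ref{prop:finite}. The second follows from Theorem~\ref{thm:sp} and \eqref{eq:line}.

For the third, let $a-b$ and $b-c$ be positive vectors whose largest entries are in different coordinates. Such triples have positive measure. For them, \eqref{eq:cycle} reads $f(a,b)+f(b,c)=f(a,c)$. The left side moves two of the first $d$ tasks, and the right side moves one.
\end{proof}

The restriction can be very expensive.

\begin{theorem}\label{thm:gap}
For every $I\ge3$ there is a task-allocation problem with independent types such that
\begin{enumerate}[i.]
\item a feasible, strategy-proof and IR mechanism gives the principal an expected saving of $1/40$; and
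\item no feasible, strategy-proof and IR mechanism that is simple saves more than $8/(I-1)$.
\end{enumerate}
\end{theorem}

The reason is that a simple mechanism must divide its capacity for trade among the tasks before it learns which of them is worth moving. The next lemma makes this precise.

\begin{lemma}\label{lem:edge}
Let $\Omega=\Omega_0^d$ for an open interval $\Omega_0$. Let $f$ be simple and IR, with $\|q\|_1\le1$. Let $D$ be an interval such that $D$ and $D+s$ are disjoint and have closures in $\Omega_0$, where $s>0$. Let $b$ have independent coordinates, uniform on $D\cup(D+s)$, and let $\xi$ be independent of $b$ and uniform on $[0,1]^d$. Then
\[
\limsup_{\eta\downarrow0}\ \sum_{i=1}^d\E\big[\one\{b_i\in D\}\,G(b+se_i+\eta\xi,\ b)\big]\le2s ,
\]
where $e_i$ is the $i$th unit vector.
\end{lemma}

\begin{proof}
Choose $c$ so that \eqref{eq:cycle} holds for almost all $(a,b)$, and put $X(x)=q(x,c)-q(c,x)$. Then $\|X\|_1\le2$. Since $G\ge0$, for almost all $(a,b)$ we have
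\[
G(a,b)\le G(a,b)+G(b,a)=(a-b)\cdot\big(X(a)-X(b)\big).
\]
The pair $(b+se_i+\eta\xi,b)$ has a density, so this bound applies to it. Translation is continuous in $L^1$. Hence the limit superior of the $i$th term is at most
\[
s\,\E\big[\one\{b_i\in D\}\big(X_i(b+se_i)-X_i(b)\big)\big]\le s\,\E|X_i(b)| .
\]
Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Under the status quo, agent 1 holds one unit of each task $i\le d$, and agent 2 holds one unit of task $I$. So $Y=[0,1]^{d+1}$. Agent 2 performs each task $i\le d$ at a social cost one lower than agent 1, and the agents perform task $I$ equally well. The principal therefore saves $\sum_iq_i$.

Let $\Omega=(1,9)^d$. Agent 1 has one uniformly random task $i\le d$ that she especially dislikes. Given $i$, her costs are independent, with $a_i$ uniform on $(5,6)$ and the others uniform on $(1,2)$. Agent 2's costs are independent and uniform on $(3,4)\cup(7,8)$.

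The largest-difference mechanism with $\kappa=1/40$ is feasible. If it moves task $k$, then $q_k\le8/40$ and $p=(a_k^2-b_k^2)/80\le1$. It moves task $i$ whenever $b_i\in(3,4)$. This event has probability $1/2$, and on it $a_i-b_i$ has mean $2$. The expected saving is thus $1/40$.

Now let $f$ be as in \textit{ii.} Feasibility and IR give $\sum_kq_k\le b\cdot q\le p\le1$, so Lemma~\ref{lem:edge} applies with $D=(3,4)$ and $s=4$. Fix agent 1's disliked task $i$. If $b_i\in(7,8)$, then $a<b$ in every coordinate, and $G\ge0$ forces $q(a,b)=0$. If $b_i\in D$, let $a'=b+4e_i+\eta\xi$. Every coordinate of $a'-a$ is at least $1$. By IR and strategy-proofness,
\[
G(a',b)\ge U(a',b)\ge U(a,b)+(a'-a)\cdot q(a,b)\ge\sum_kq_k(a,b).
\]
Take expectations, average over $i$, and let $\eta\downarrow0$. The expected saving is at most $8/d$.
\end{proof}

The priors can be given full support. Mixing each with the uniform distribution on $\Omega$, with weight $\delta$, changes the saving of any feasible IR mechanism by at most $2\delta$.

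\section{Towards optimal mechanisms}\label{sec:opt}

Theorem~\ref{thm:sp} removes the constraints that link one report to another. Consider the Taylor swaps with $h=0$ in which $k\le n$ and each $\Psi_k$ restricts to a polynomial of degree at most $n$ on the unit sphere. They form a finite-dimensional vector space. Let $S_n$ be the supremum of the principal's expected saving over this space, subject to $H(x,v)\succeq0$ for all $x,v$ and $f(a,b)\in Y$ for all $a,b$. This is a convex program with a linear objective.

\begin{corollary}\label{cor:program}
Suppose $\sigma_1$ and $\sigma_2$ are strictly positive and the type profile has a density. Then $S_n$ increases to the supremum of the expected saving over all feasible, strategy-proof and IR mechanisms.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:suff} shows that $S_n$ is at most this supremum. Conversely, let $f$ be feasible, strategy-proof and IR. The swaps $f^\varepsilon$ take values within $O(\varepsilon)$ of $Y$. They are uniform limits of convex Taylor swaps with $h=0$. These remain convex if we approximate each $\Psi_k$ on the sphere, in $C^k$, by polynomials and add a small multiple of $|v|^2$ to $\Psi_2$. Since $0$ is interior to $Y$, multiplying by factors that tend to $1$ restores feasibility. The expected savings converge to that of $f$.
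\end{proof}

I make no claim about the rate of convergence. There is, however, a natural problem that can be solved exactly. Let task $I$ be money, so that $p$ is unrestricted, and require $q$ to lie in a compact convex set $Q\ni0$. The first-best gains from trade are $W(a-b)$, where $W(v)=\max_{q\in Q}v\cdot q$. Let $R=\sup_{a,b\in\Omega}W(a-b)$, and assume $R>0$. The \emph{regret} of a mechanism is $\sup_{a,b}[W(a-b)-G(a,b)]$.

\begin{theorem}\label{thm:regret}
The least regret of a feasible, strategy-proof and IR mechanism is $R/4$. It is attained by carrying out an efficient trade with probability $W(a-b)/R$, at the prices $(a+b)/2$. If $\Omega=(0,1)^d$ and $Q=\{q\ge0:\sum_iq_i\le1\}$, then $R=1$, and every feasible, IR, simple mechanism has regret at least $1-4/d$.
\end{theorem}

\begin{proof}
The stated mechanism is \eqref{eq:split} with $\Phi=W^2/(2R)$. Its regret is at most $\sup W(1-W/R)\le R/4$.

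Let $f$ be any feasible, strategy-proof and IR mechanism, with regret $r$. Fix $a\ne b$ with midpoint $c$, and let $v=a-b$. The swap $f^\varepsilon$ has $h=0$, and it uses the same menu at $(a,b)$, $(a,c)$ and $(c,b)$. So $f^\varepsilon(a,b)=f^\varepsilon(a,c)+f^\varepsilon(c,b)$, and its gains from trade satisfy
\[
G^\varepsilon(a,b)=2G^\varepsilon(a,c)+2G^\varepsilon(c,b).
\]
By \eqref{eq:avg}, the left side is at most $W(v)+O(\varepsilon)$, and the right side is at least $4(W(v)/2-r)-O(\varepsilon)$. Hence $r\ge W(v)/4$ for all $a,b$, that is, $r\ge R/4$.

For the last statement, apply Lemma~\ref{lem:edge} with $D=(\delta,2\delta)$ and $s=1-3\delta$. Each event $\{b_i\in D\}$ has probability $1/2$. So there are profiles with $W\ge s$ and $G\le4s/d+\delta$. Let $\delta\to0$.
\end{proof}

For a buyer with unit demand, the least regret is thus $1/4$ however many goods there are. The regret of simple mechanisms tends to $1$, which is the regret of never trading.

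\section{Conclusion}\label{sec:end}

For two agents with linear preferences, dominant-strategy incentive compatibility has an explicit description in every dimension. Strategy-proof mechanisms are the limits of convex directional swaps. Those that are also OSP and individually rational reduce to a proposal and a veto. With one-dimensional types, mixing posted offers closes the gap between the two. With multi-dimensional types it does not, and the principal can lose all but a vanishing fraction of the value of choice.

The main question left open is the case of three or more agents. Some of the new mechanisms carry over. With $J$ agents and transfers, carry out an efficient reallocation with probability $(W/R)^{J-1}$ and share the surplus equally. Each agent's utility is then $W^J/(JR^{J-1})$, which is convex in her type and has her allocation as a subgradient, so the rule is strategy-proof. But I have no characterization for $J\ge3$. I also do not know whether a factor of order $I$ is the largest possible cost of simplicity.

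\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:runge}}\label{app:runge}

We first approximate $Z$ by potentials that are polynomial in $x$. If $d=1$, condition \eqref{eq:john} is vacuous, and it suffices to approximate $Z(\cdot,1)$ and $Z(\cdot,-1)$ by polynomials. So let $d\ge2$, and let $\mathbb S$ be the unit sphere. I use two classical results. Functions may be complex-valued until the end of Step 3.

\begin{enumerate}[(A)]
\item \citep[Ch.~III, \S3]{Stein} Let $u$ be smooth on $\R^d\setminus\{0\}$ and homogeneous of degree zero. Away from the origin, its Fourier transform is $|\zeta|^{-d}(\Lambda u)(\zeta/|\zeta|)$, where $\Lambda u\in C^\infty(\mathbb S)$ has mean zero. The operator $\Lambda$ annihilates constants. It multiplies spherical harmonics of degree $k\ge1$ by a non-zero number whose modulus is of order $k^{d/2}$. So it is a continuous bijection, with continuous inverse, on the mean-zero functions in $C^\infty(\mathbb S)$.
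\item \citep[Ch.~I, \S2]{Helgason} Let $F\in C_c^\infty(\mathbb S\times\R)$ satisfy $F(-\theta,-t)=F(\theta,t)$. Suppose that for each $k\ge0$, the moment $\int F(\theta,t)t^k\,dt$ is the restriction to $\mathbb S$ of a homogeneous polynomial of degree $k$. Then $F(\theta,t)=\int_{\theta\cdot x=t}\psi$ for some $\psi\in C_c^\infty(\R^d)$. If $F$ vanishes on all hyperplanes that miss a compact convex set $C$, then $\psi$ is supported in $C$.
\end{enumerate}

\noindent\textit{Step 1: pass to hyperplanes.} Let $\Gamma(x,\theta)=\Lambda[Z(x,\cdot)](\theta)$, a smooth function on $\Omega'\times\mathbb S$. Both sides of \eqref{eq:john} are homogeneous of degree $-1$ in $v$. As $d\ge2$, they are locally integrable, and the equation holds in the sense of distributions on all of $\R^d$. Its Fourier transform in $v$ gives $\theta_k\partial_{x_i}\Gamma=\theta_i\partial_{x_k}\Gamma$. So $\nabla_x\Gamma$ is parallel to $\theta$. Since $\Omega'$ is convex,
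\[
\Gamma(x,\theta)=\gamma(\theta,\theta\cdot x)
\]
for a smooth function $\gamma$ on the open set $\mathcal E=\{(\theta,\theta\cdot x):\theta\in\mathbb S,\ x\in\Omega'\}$. By (A),
\begin{equation}\label{eq:meanzero}
\int_{\mathbb S}\gamma(\theta,\theta\cdot x)\,d\theta=0\qquad\text{for all }x\in\Omega'.
\end{equation}

\noindent\textit{Step 2: approximate $\gamma$.} Let $\mathcal P$ be the space of finite sums $\sum_k\gamma_k(\theta)t^k$ in which each $\gamma_k$ is smooth and orthogonal on $\mathbb S$ to the homogeneous polynomials of degree $k$. Every element of $\mathcal P$ satisfies \eqref{eq:meanzero} for all $x\in\R^d$. I claim that $\gamma$ lies in the closure of $\mathcal P$ in $C^\infty(\mathcal E)$. By the Hahn--Banach theorem, it suffices to show that $\langle\tau,\gamma\rangle=0$ for every compactly supported distribution $\tau$ on $\mathcal E$ that annihilates $\mathcal P$.

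For such a $\tau$, the $k$th moment in $t$ is a homogeneous polynomial of degree $k$ in $\theta$. In particular it has the parity of $k$. So all moments of $\tau(\theta,t)-\tau(-\theta,-t)$ vanish, and $\tau$ is even.

Smooth $\tau$ by averaging over small rotations of $\theta$ and convolving in $t$ with a narrow even bump function. The result $\tau_\delta$ is smooth and even. Its $k$th moment is a combination of rotated moments of $\tau$ of orders $k,k-2,\dots$. Since $|\theta|^2=1$, this is again the restriction of a homogeneous polynomial of degree $k$. For small $\delta$, the support of $\tau_\delta$ lies in a fixed compact subset of $\mathcal E$. It thus consists of hyperplanes that meet a fixed compact convex set $C\subset\Omega'$. By (B), $\tau_\delta$ is the Radon transform of a function $\psi$ supported in $C$. Hence, by \eqref{eq:meanzero},
\[
\langle\tau_\delta,\gamma\rangle=\int\psi(x)\int_{\mathbb S}\gamma(\theta,\theta\cdot x)\,d\theta\,dx=0 .
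\]
Letting $\delta\to0$ proves the claim.

\medskip
\noindent\textit{Step 3: return to potentials.} Take $\gamma^n\to\gamma$ with $\gamma^n\in\mathcal P$. Take polynomials $\rho_n(x)$ that converge in $C^2(\overline\Omega)$ to the mean of $Z(x,\cdot)$ over $\mathbb S$. Define
\[
Z_n(x,\cdot)=\rho_n(x)+\Lambda^{-1}\big[\theta\mapsto\gamma^n(\theta,\theta\cdot x)\big].
\]
This is a polynomial in $x$ whose coefficients are smooth and homogeneous of degree zero in $v$. By (A), $D_x^2Z_n\to H$ uniformly on $\overline\Omega\times\mathbb S$.

For $Z_n$, the difference between the two sides of \eqref{eq:john} has a Fourier transform in $v$ that vanishes away from the origin. So it is a polynomial in $v$. Being homogeneous of degree $-1$, it is zero. Thus the real part of $Z_n$ is a potential.

\medskip
\noindent\textit{Step 4: identify the terms.} Now let $d\ge1$. Terms of degree at most one in $x$ do not affect the Hessian, and may be dropped. Write the term of degree $k\ge2$ as $C_k(v)[x,\dots,x]/k!$, where $C_k(v)$ is a symmetric $k$-linear form, homogeneous of degree zero in $v$. Each such term satisfies \eqref{eq:john} separately. This says that the $(k+1)$-linear form $\nabla_vC_k$ is symmetric. By homogeneity, that form vanishes when its derivative argument is $v$, and hence when any argument is $v$.

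Put $\Psi_k(v)=C_k(v)[v,\dots,v]/k!$. In differentiating $\Psi_k$ up to $k$ times, every term in which the derivative falls on $C_k$ has an argument equal to $v$, and so vanishes. Therefore $D^k\Psi_k=C_k$, and the term equals $(x\cdot\nabla_v)^k\Psi_k/k!$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:finite}}\label{app:finite}

Consider the finitely many hyperplanes of the form $\{x:g_x(y)=g_x(y')\}$ that meet $\Omega$, for distinct $y,y'$ in the range of $f$. They cut $\Omega$ into open cells. Within a cell, all types rank the range strictly and in the same way. By strategy-proofness, $f$ is constant on each product of two cells.

For each of these hyperplanes $E$, choose a trade $e_E$ with $E=\{x:g_x(e_E)=0\}$. Let $E^+=A(e_E)$ and $E^-=B(e_E)$. Two cells are adjacent if exactly one hyperplane $E$ separates them, and they then share a facet $F\subset E$. By following a generic segment, any two cells can be joined by a chain of adjacent cells that crosses only the hyperplanes separating them.

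Let $\Delta$ be the change in $f$ when $a$ crosses $F$ into $E^+$. By strategy-proofness, $g_x(\Delta)$ is non-negative on the new cell and non-positive on the old one. So $\Delta=\lambda(F,b)\,e_E$ with $\lambda\ge0$. Likewise, when $b$ crosses a facet $F'\subset E'$ into $E'^+$, the change is $-\mu(F',a)\,e_{E'}$ with $\mu\ge0$.

The mixed difference of $f$ across $F$ and $F'$ is a multiple of both $e_E$ and $e_{E'}$. It therefore vanishes unless $E=E'$. Hence $\lambda(F,b)$ depends on $b$ only through its side of $E$, and we write it as $\lambda_\pm(F)$. Define $\mu_\pm(F')$ in the same way. When $E=E'$, the two expressions for the mixed difference give
\[
\lambda_-(F)-\lambda_+(F)=\mu_+(F')-\mu_-(F')\qquad\text{for all facets }F,F'\subset E .
\]
So both sides equal a constant $\kappa_E$. Replacing $e_E$ by $-e_E$ if necessary, assume $\kappa_E\ge0$.

Subtract from $f$ the posted offer $\kappa_Ee_E$, for every $E$. This lowers $\lambda_-$ to $\lambda_+$ and $\mu_+$ to $\mu_-$. In the remainder, each agent's jumps do not depend on the other's report. The remainder therefore has the form $s_1(a)-s_2(b)$, where each $s_j$ changes by a non-negative multiple of $e_E$ on crossing into $E^+$. Along a generic segment leaving $x$, each such crossing weakly lowers $g_x(s_j)$. So $s_j(x)$ maximizes $g_x$ over the range of $s_j$.

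Finally, let $f$ be IR, and let $y$ be its value when both types are in the same cell. Then $g_x(y)=0$ throughout the cell, so $y=0$. No posted offer is carried out at such profiles. Hence $s_1=s_2$. \hfill\qedsymbol

\end{document}
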